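\documentclass[11pt, oneside, a4paper, reqno]{amsart}
\usepackage[scale=.75]{geometry}
\usepackage{amsmath, amssymb, mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\step}[1]{\par\medskip\noindent\refstepcounter{prop}\theprop.\ \textbf{#1.}\ }
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\uk}{\underline{k}}
\newcommand{\uj}{\underline{j}}
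\newcommand{\vect}{\mathrm{vect}_K}
\newcommand{\fr}[2]{#1\langle #2\rangle}
\newcommand{\fb}{\widehat{\beta}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\thick}{thick}

\title[Relative syzygy theorems]{Relative syzygy theorems and Koszul complexes for functors over grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hilbert's syzygy theorem bounds the length of free resolutions of multiparameter persistence modules by the number of parameters. We study when such a bound survives if the free modules are replaced by a collection that is invariant under reparameterization of the axes. The answer depends on the number of breaks of its members, that is, of coordinate values at which they change. Every finitely presented $d$-parameter module has a relative resolution of length at most $md$ by modules with at most $m$ breaks on each axis, and this is sharp for $d\ge2$. Conversely, a collection with finitely many members on each finite grid has global dimension at least $D-2$ as soon as one member has $D$ breaks. Over a finite field, a family of modules extends to such a collection of finite global dimension if, and only if, it has finitely many shapes. Our resolutions give signed barcodes that are computed by Koszul complexes, are bottleneck stable, and together form a complete invariant.
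\end{abstract}

\maketitle

\section{Introduction}

\subsection{Relative homological algebra and the syzygy theorem}
A $d$-parameter persistence module is a functor from a product of $d$ totally ordered sets to vector spaces. For $d\ge 2$ these functors cannot be classified by discrete data \cite{CZ}. One response in topological data analysis is to resolve them relative to a chosen collection $\cP$ of simpler functors \cite{AENY,BBH1,BOO}, and to record the multiplicities in a minimal resolution, called relative Betti diagrams. Chach\'olski, Guidolin, Ren, Scolamiero, and Tombari \cite{CGRST} showed how to obtain these diagrams from local Koszul complexes when $\cP$ has a thin parameterization. Their main examples consist of spread modules, which are indicator functors of convex connected subsets.

A larger collection tells more modules apart, but its resolutions may be longer. For free modules the length is at most $d$, by Hilbert's theorem. For lower hooks it is at most $2d-2$ \cite{BOOS}. For all spread modules and $d\geq 2$ there is no bound independent of the size of the grid \cite{BBH2}. A uniform bound is one of the two ingredients of the stability theorems in \cite{OS,BOOS}, and so far it has been proved or disproved one collection at a time.

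The purpose of this article is to find out which families of modules are compatible with a uniform bound, and to construct Koszul complexes and stable signed barcodes for them. We allow arbitrary indecomposable modules, not only spread modules.

\subsection{Breaks and shapes}
A \df{break} of a module is a value of one coordinate across which some transition map fails to be invertible. Equivalently, the breaks are the coordinates of the grades in a minimal presentation. An indecomposable free module has one break on each axis, and a rectangle or a lower hook has at most two. Restricting an indecomposable module to the grid of its breaks gives its \df{shape}, and the module is recovered by stretching this shape along the axes.

A set $\cS$ of shapes determines, on every grid, the collection $\cP$ of all their stretchings. The collections mentioned above are of this form. They are also \df{locally finite}: they have finitely many members on each finite grid. The \df{global dimension} of $\cS$ is the supremum, over all finite grids and all modules, of the least length of a $\cP$-resolution.

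\subsection{Related work}
Resolutions relative to hooks were introduced in \cite{BOO}, and those relative to spreads in \cite{AENY,BBH1}. On a fixed finite poset, the global dimension for spreads is finite \cite{AENY} by a theorem of Iyama and Ringel \cite{Iyama,Ringel}, and Aoki \cite{Aoki} has recently given a formula for it. Blanchette, Desrochers, Hanson, and Scoccola \cite{BDHS} proved that it stays bounded on products of a fixed finite poset with finite chains, and asked about infinite chains. Asashiba \cite{Asashiba} constructed relative Koszul complexes for a finite collection over a fixed algebra. These complexes depend on the algebra, and so on the grid.

Several ideas used here come from earlier work. Amiot, Br\"ustle, and Hanson \cite{ABH} studied invariants obtained by restricting a module to small subposets of finite representation type, together with the corresponding induced modules. Closure of a collection under contraction of grids appears in \cite{BBH2,BDHS}. Signed matchings of Betti diagrams are due to Oudot and Scoccola \cite{OS}, and the matching argument we use is Bjerkevik's \cite{Bjerkevik}. Our lower bound rests on the ghost lemma, applied at a general point of a family of modules as in the work of Rouquier \cite{Rouquier} and Oppermann \cite{Oppermann}.

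\subsection{Frames and Koszul complexes}
Instead of parameterizing single modules, we parameterize restriction functors. A \df{frame} is a choice of $m$ values, possibly repeated, on each axis. Frames form a lattice $J$, and restricting a module $M$ to all frames gives a diagram $\cR M$ indexed by $J$. The lattice $J$ is the vertex set of a cubical complex of dimension at most $md$, and this complex supports a cellular resolution of $M$. The central observation is that this resolution splits on every frame. The reason is topological: the configurations of $m$ points on a line that meet each member of a given family of intervals form an empty or contractible space. This fact takes the place of thinness.

\subsection{Results}
All modules are finitely presented, over a field $K$. Let $\cP_m$ be the collection of all indecomposable modules with at most $m$ breaks on each axis. The case $m=1$ of the following statement is Hilbert's theorem.

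\begin{thmA}[see \ref{T:upper} and \ref{P:sharp}]
Every $d$-parameter module has a minimal $\cP_m$-resolution of length at most $md$. For $d\ge2$ this length is attained by $K[x_1,\dots,x_d]/(x_1,\dots,x_d)^m$.
\end{thmA}

The collections $\cP_m$ are in general not locally finite. For locally finite ones, whose Betti diagrams are discrete invariants, we prove the following.

\begin{thmB}[see \ref{T:lower} and \ref{C:classification}]
If a locally finite set of shapes contains a shape with $D$ breaks in total, then its global dimension is at least $D-2$. If $K$ is finite, then a set of shapes is contained in a locally finite set of finite global dimension if, and only if, it is finite.
\end{thmB}

The bound $D-2$ is attained by lower hooks, so no locally finite enlargement of their set of shapes has shorter resolutions. Both upper bounds come from one construction, valid for the admissible classes of \ref{D:admissible}. It gives a canonical, possibly nonminimal, resolution whose summands are labelled by frames. We call their multiplicities \df{framed Betti diagrams}.

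\begin{thmC}[see \ref{P:koszul}, \ref{P:degeneracy}, \ref{T:stability}, and \ref{P:converse}]
The framed Betti diagrams for $\cP_m$ are computed by Koszul complexes over $J$. They agree with the $\cP_m$-Betti diagrams at all modules with exactly $m$ breaks on each axis. An $\varepsilon$-interleaving induces a signed matching of these diagrams of cost at most $16md\,\varepsilon$. Conversely, if two modules have at most $m$ breaks on each axis, and their diagrams for $\cP_{2m+1}$ have a signed matching of cost $\delta$, then they are $2m\delta$-interleaved.
\end{thmC}

In particular, the framed diagrams for all $m$ form a complete invariant. The Koszul formula and the stability theorem also hold for the finite sets of shapes constructed for Theorem B, and for spreads with boundedly many breaks. As an application we answer \cite[Question~1]{BDHS} affirmatively (\ref{C:BDHS}).

We claim stability only for the framed diagrams, not for the minimal ones. We also do not know whether the second statement of Theorem B holds over infinite fields.

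\subsection{Organization}
Sections \ref{S:rel} and \ref{S:grids} fix the language of relative homological algebra and of grids. Section \ref{S:cellular} constructs the cellular resolution. Section \ref{S:construct} derives the upper bound, the Koszul formulas, and stability. Section \ref{S:lower} proves the lower bound. Section \ref{S:examples} applies these results to particular collections and completes the proofs of the three theorems.

\section{Relative homological algebra}\label{S:rel}

In this section $\cP$ is a collection of pairwise nonisomorphic indecomposable objects in a $K$-linear abelian category with finite dimensional morphism spaces. We write $\add\cP$ for the finite direct sums of its members. See \cite[Section~2]{CGRST} for background.

\step{Resolutions}
A complex is \df{$\cP$-exact} if $\Hom(A,-)$ takes it to an exact complex for every $A$ in $\cP$. A \df{$\cP$-resolution} of $M$ is a $\cP$-exact complex $\cdots\to C_1\to C_0\to M\to0$ with all $C_p$ in $\add\cP$. Morphisms lift to resolutions, uniquely up to homotopy.

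A resolution of finite length is the direct sum of a contractible complex and a \df{minimal} resolution, in which no component of a differential between indecomposable summands is invertible. The minimal resolution is unique up to isomorphism. The multiplicity of $A$ in its term of degree $p$ is the \df{Betti number} $\beta^p_\cP M(A)$.

\step{Multiplicities}
For $A$ indecomposable, let $\rad(A,Z)\subseteq\Hom(A,Z)$ be the subspace of morphisms that are not split monomorphisms. Put
\[
S_A(Z):=\Hom(A,Z)/\rad(A,Z),\qquad e_A:=\dim S_A(A).
\]
The functor $S_A$ is additive, and $\dim S_A(Z)$ is $e_A$ times the multiplicity of $A$ as a summand of $Z$. It annihilates the differentials of a minimal resolution. Hence, for any $\cP$-resolution $C\to M$ of finite length and any $A$ in $\cP$,
\begin{equation}\label{E:mult}
e_A\,\beta^p_\cP M(A)=\dim H_p(S_AC).
\end{equation}

\begin{lemma}\label{L:cone}
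Let $0\to Z_\ell\to\dots\to Z_0\to Z\to0$ be $\cP$-exact. If every $Z_p$ has a $\cP$-resolution of length at most $g$, then $Z$ has one of length at most $\ell+g$.
\end{lemma}
\begin{proof}
For $\ell=0$, a resolution of $Z_0$ is also one of $Z$. For $\ell>0$, let $Z'$ be the kernel of $Z_0\to Z$. By induction it has a resolution of length at most $\ell-1+g$. Lift $Z'\to Z_0$ to the resolutions and take the mapping cone.
\end{proof}

\section{Functors over grids}\label{S:grids}

Fix $d\ge1$. Our functors take values in $\Fun(Q,\vect)$ for a fixed finite poset $Q$. Only Example C needs this generality. In the introduction and in the other examples, $Q$ is a point.

\step{Grids and modules}
A \df{grid} is a product $I=T_1\times\dots\times T_d$ of nonempty totally ordered sets. A \df{grid map} is a product of order-preserving maps. Let $\iota\colon I'\to I$ be a grid map with $I'$ finite. The restriction $\iota^*M:=M\iota$ has a left adjoint $\iota_!$, given by
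\[
\iota_!M(x)=M(u),\qquad\text{where $u$ is the greatest element of $I'$ with $\iota(u)\le x$},
\]
and by $\iota_!M(x)=0$ if there is no such element. If $\iota$ is injective, then $\iota^*\iota_!$ is the identity and $\iota_!$ is fully faithful. A \df{module} on $I$ is a functor isomorphic to $\iota_!M$ for the inclusion $\iota$ of some finite subgrid. These are the finitely presented functors.

We identify finite chains with intervals of integers, and write $\mathbf e_i$ for the coordinate vectors. For $k=(k_1,\dots,k_d)$ with positive entries, put $\uk:=\prod_i\{1<\dots<k_i\}$ and $|k|:=\sum_ik_i$.

\step{Breaks and shapes}
Let $M$ be a module on a finite grid. An element $t$ of $T_i$ is a \df{break} of $M$ in direction $i$ if $M(x-\mathbf e_i)\to M(x)$ is not invertible for some $x$ with $x_i=t$. Here $M$ is understood to vanish below the grid. For injective $\iota$, the breaks of $\iota_!M$ are the images of those of $M$, so breaks are defined on any grid. The breaks of a direct sum are the union of those of its summands. If the image of an injective $\iota$ contains all breaks of $M$, then $M\cong\iota_!\iota^*M$.

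A \df{shape} is an indecomposable module on some $\uk$ for which every element of every factor is a break. It has $|k|$ breaks in total. Every indecomposable module is isomorphic to $H_!Y$ for a unique injective grid map $H$ and a shape $Y$, unique up to isomorphism. A set $\cS$ of shapes defines on every grid the collection $\cP$ of indecomposable modules with shape in $\cS$. It is \df{locally finite} if it contains finitely many shapes on each $\uk$.

\step{Frames}
Fix $k$. A \df{frame} in $I$ is a grid map $G\colon\uk\to I$, not necessarily injective. Frames form a lattice $J$ under the pointwise order. A relation $G\le G'$ induces natural transformations $G^*\to G'^*$ and $G'_!\to G_!$. A \df{diagram} is a functor from $J$ to modules on $\uk$. Every module $M$ on $I$ defines the diagram
\[
\cR M(G):=G^*M .
\]

\step{Admissible classes}\label{D:admissible}
Let $\cY$ be a class of modules on $\uk$ closed under isomorphisms, finite direct sums, and summands. It is \df{admissible with bound $g$} if:
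\begin{enumerate}[label=(A\arabic*)]
\item $E_!Y$ is in $\cY$ for every $Y$ in $\cY$ and every grid map $E\colon\uk\to\uk$;
\item for every $Y$ in $\cY$ and $u$ in $\uk$, the largest quotient of $Y$ that vanishes outside $\{v\mid v\ge u\}$ is in $\cY$;
\item every module on $\uk$ has a $\cY$-resolution of length at most $g$.
\end{enumerate}
The \df{associated collection} $\cP$, on any grid, is the one defined by the shapes of the indecomposable members of $\cY$. The basic example is the class of all modules on $\uk$, for which $g=0$.

\begin{lemma}\label{L:admissible}
Let $\cY$ be admissible, with associated collection $\cP$.
\begin{enumerate}
\item Every member of $\cP$ has the form $G_!Y$ for a frame $G$ and $Y$ in $\cY$. Every module of this form is in $\add\cP$. In particular $\add\cP=\cY$ on $\uk$.
\item For every grid map $\iota\colon I'\to I$ with $I'$ finite, $\iota_!$ preserves $\cP$-exactness.
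\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Y_0$ be a shape on $\uj$, with $E_!Y_0$ in $\cY$ for some injective $E\colon\uj\to\uk$. Every grid map $H\colon\uj\to I$ factors as $GE$ for a frame $G$, so $H_!Y_0=G_!(E_!Y_0)$.

Conversely, factor a frame as $G=\iota\pi$ with $\pi\colon\uk\to\uj$ surjective and $\iota$ injective. Let $E\colon\uj\to\uk$ be the inclusion. For $Y$ in $\cY$, the summands of $G_!Y=\iota_!\pi_!Y$ have the same shapes as those of $E_!\pi_!Y$. The latter module is in $\cY$ by (A1).

(2) Let $H$ be a frame in $I$, let $Y$ be in $\cY$, and let $Z$ be a module on $I'$. The elements $v$ of $\uk$ for which $H(v)$ lies above the image of some element of $I'$ form a set $U$, which is empty or a principal upset. If it is empty, then $H^*\iota_!Z=0$. Otherwise there is a frame $H'$ in $I'$, independent of $Z$, such that $H^*\iota_!Z$ is the submodule of $H'^*Z$ that agrees with it on $U$ and vanishes elsewhere. Let $\overline Y$ be the largest quotient of $Y$ vanishing outside $U$. Then, naturally in $Z$,
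\[
\Hom(H_!Y,\iota_!Z)=\Hom(Y,H^*\iota_!Z)=\Hom(\overline Y,H'^*Z)=\Hom(H'_!\overline Y,Z).
\]
By (A2) and part (1), the module $H'_!\overline Y$ is in $\add\cP$.
\end{proof}

\section{A cellular resolution}\label{S:cellular}

In this section $I$ is finite, with $T_i=\{0<\dots<n_i\}$, and $k$ is fixed.

\step{The complex of frames}
For each direction $i$, put
\[
\Omega_i:=\{z\in[0,n_i]^{k_i}\mid \lceil z_j\rceil\le z_{j+1}\text{ for }1\le j<k_i\},\qquad \Omega:=\Omega_1\times\dots\times\Omega_d .
\]
The space $\Omega$ is a union of closed cells of the unit cubical subdivision of $\mathbb R^{|k|}$. It is closed under the coordinatewise maximum $\vee$, and its vertices are the frames. We write $\sigma^-\le\sigma^+$ for the least and the greatest vertex of a cell $\sigma$. If $\tau$ is a face of $\sigma$, then $\sigma^-\le\tau^-\le\tau^+\le\sigma^+$.

The parents of a frame $G$ in $J$ are the frames obtained by lowering one coordinate by one. The cells with $\sigma^+=G$ correspond to the sets of parents of $G$, and $\sigma^-$ is the meet of the set. So the \df{Koszul complex} at $G$ of a functor $V\colon J\to\vect$, as defined in \cite[3.7]{CGRST}, is
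\[
(\cK_GV)_p=\bigoplus_{\sigma^+=G,\ \dim\sigma=p}V(\sigma^-).
\]
Its homology in degree $p$ has dimension equal to the standard Betti number $\beta^pV(G)$ \cite[Theorem~3.8]{CGRST}.

We say that a point $z$ of $\Omega_i$ \df{meets} an interval if one of its coordinates lies in that interval.

\begin{lemma}\label{L:contractible}\leavevmode
\begin{enumerate}
\item For frames $G\le G'$, the subcomplex $\{z\in\Omega\mid G\le z\le G'\}$ is contractible.
\item Given a family of intervals $[a,b]$ with integers $a\le b$, the points of $\Omega_i$ that meet all of them form a subcomplex $Z$ which is empty or contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose an increasing edge path $\gamma$ from $G$ to $G'$. The homotopy $(z,s)\mapsto z\vee\gamma(s)$ contracts the subcomplex to $G'$.

(2) The set $Z$ is a subcomplex because the endpoints are integers. Put $z_0:=-\infty$. A point $z$ meets $[a,b]$ if, and only if,
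\begin{equation}\label{E:meet}
z_{k_i}\ge a,\qquad\text{and}\qquad z_j<a\ \Longrightarrow\ z_{j+1}\le b\quad\text{for }0\le j<k_i .
\end{equation}
Hence $Z$ is closed under $\vee$. If it is nonempty, then it has a greatest point $w$, which is a vertex.

Define an edge path $\gamma$ in $\Omega_i$ from $(0,\dots,0)$ to $w$ in stages $t=0,1,\dots$. At stage $t$, raise from $t$ to $t+1$ the coordinates $j$ with $w_j>t$, one at a time, starting with the last. We claim that every point $y$ on this path satisfies the implications in \eqref{E:meet}, for every interval in the family.

Suppose that $y_j<a$ during stage $t$. If $j=0$ or $y_j=w_j$, then $y_{j+1}\le w_{j+1}\le b$, because $w$ lies in $Z$. Otherwise $t\le y_j<a$, and so $y_{j+1}\le t+1\le a\le b$. This proves the claim.

It follows that $z\vee y$ satisfies \eqref{E:meet} whenever $z$ does. Thus $(z,s)\mapsto z\vee\gamma(s)$ contracts $Z$ to $w$.
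\end{proof}

We convert contractibility into chain homotopies by the method of acyclic carriers.

\begin{lemma}\label{L:carrier}
Let $\sqsubseteq$ be a preorder on the cells of a finite cubical complex, and let $v$ be a vertex. Assume that, for every cell $\sigma$, the cells $\tau\sqsupseteq\sigma$ form a contractible subcomplex $Z_\sigma$ containing $v$. Then, for every functor $A$ from this preorder to an additive category, the augmented cellular complex
\[
\cdots\to\bigoplus_{\dim\sigma=1}A(\sigma)\to\bigoplus_{\dim\sigma=0}A(\sigma)\to A(v)\to0
\]
is contractible.
\end{lemma}
\begin{proof}
If $\tau$ is a face of $\sigma$, then $\sigma\sqsubseteq\tau$ and $Z_\tau\subseteq Z_\sigma$. Treat the augmentation as a cell $\varnothing$ of dimension $-1$, equivalent to $v$ in the preorder. We construct a contraction $h$ of the augmented integral chain complex such that $h(\sigma)$ is a chain in $Z_\sigma$. Put $h(\varnothing):=v$. Inductively, $\sigma-h\partial\sigma$ is a reduced cycle in $Z_\sigma$, and we let $h(\sigma)$ be a chain in $Z_\sigma$ that it bounds.

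The matrices $\partial$ and $h$ have nonzero entries from $\sigma$ to $\tau$ only if $\sigma\sqsubseteq\tau$. Multiplying each such entry by $A(\sigma\sqsubseteq\tau)$ respects sums and products of matrices. So it preserves the identity $\partial h+h\partial=1$.
\end{proof}

\step{The cellular complex of a diagram}
For a diagram $\Psi$, define a complex of modules on $I$ by
\[
\cC_p\Psi:=\bigoplus_{\dim\sigma=p}\sigma^+_!\,\Psi(\sigma^-).
\]
The component of the differential from $\sigma$ to a facet $\tau$ is the incidence sign times the map induced by $\sigma^-\le\tau^-$ and $\tau^+\le\sigma^+$. This complex has length at most $|k|$. For $\Psi=\cR M$, the counits $G_!G^*M\to M$ define an augmentation. When $k=(1,\dots,1)$ and $Q$ is a point, this is the usual functorial free resolution of $M$.

\begin{thm}\label{T:split}
For every module $M$ and every frame $H$, the restriction along $H$ of the augmented complex $\cC\cR M\to M\to0$ is contractible. In particular, this complex is exact.
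\end{thm}
\begin{proof}
For a cell $\sigma$ of $\Omega_i$, define $\varphi_\sigma\colon T_i\to T_i\cup\{-\infty\}$ by
\[
\varphi_\sigma(t):=\max\{\sigma^-_j\mid\sigma^+_j\le t\},
\]
where the maximum of the empty set is $-\infty$. For a cell of $\Omega$, let $\varphi_\sigma$ be the product of these maps. Declare $M$ to vanish at points with a coordinate $-\infty$. Then $\sigma^+_!(\sigma^-)^*M=M\varphi_\sigma$. All components of the differential and of the augmentation are, up to sign, transition maps of $M$.

Write $\sigma\sqsubseteq\tau$ if $\varphi_\sigma H\le\varphi_\tau H$ in every direction. Then $\sigma\mapsto M\varphi_\sigma H$ is a functor on this preorder. Since $\varphi_\sigma(x)\le x$ and $\varphi_HH=H$, every cell satisfies $\sigma\sqsubseteq H$.

For a cell $\tau$ of $\Omega_i$ and integers $a\le t$, we have $\varphi_\tau(t)\ge a$ if, and only if, every point of $\tau$ meets $[a,t]$. So the cells $\tau\sqsupseteq\sigma$ form a product of subcomplexes as in Lemma \ref{L:contractible}(2). In direction $i$ the intervals are $[\varphi_\sigma(t),t]$, for the values $t$ of $H$ with $\varphi_\sigma(t)\neq-\infty$. This product contains $H$ and is therefore contractible. Lemma \ref{L:carrier} with $v=H$ gives the first statement. The second follows because every point of $I$ lies in the image of a frame.
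\end{proof}

For the class of all modules on $\uk$, this is already a relative resolution, since $\Hom(H_!Y,-)=\Hom(Y,H^*-)$.

\section{Constructing relative resolutions}\label{S:construct}

Throughout this section $\cY$ is an admissible class on $\uk$ with bound $g$, and $\cP$ is its associated collection.

\step{Free diagrams}
For a module $Y$ on $\uk$ and a frame $G$, let $\fr YG$ be the diagram that is constant with value $Y$ on the frames $G'\ge G$ and vanishes elsewhere. Then $\Hom(\fr YG,\Psi)=\Hom(Y,\Psi(G))$. Let $\cF$ be the collection of the diagrams $\fr YG$ with $Y$ an indecomposable member of $\cY$. A complex of diagrams is $\cF$-exact if, and only if, it is $\cY$-exact at every frame.

On a finite grid, put $\cL\Psi:=H_0(\cC\Psi)$. Theorem \ref{T:split} gives $\cL\cR M=M$.

\begin{lemma}\label{L:free}
Let $I$ be finite.
\begin{enumerate}
\item For every diagram $\Psi$, the augmented complex $\bigoplus_\sigma\fr{\Psi(\sigma^-)}{\sigma^+}\to\Psi\to0$, with the cellular differential, is contractible at every frame. Hence $\Psi$ has a minimal $\cF$-resolution of length at most $|k|+g$.
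\item We have $\cL\fr YG=G_!Y$, and the augmented complex $\cC\fr YG\to G_!Y\to0$ is contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At a frame $G$, only the cells below $G$ contribute. Order them by $\sigma\sqsubseteq\tau$ if $\sigma^-\le\tau^-$. Lemmas \ref{L:contractible}(1) and \ref{L:carrier} apply with $v=G$ and $A(\sigma)=\Psi(\sigma^-)$. By (A3), each term of the complex has an $\cF$-resolution of length at most $g$. Now use Lemma \ref{L:cone}.

(2) Only the cells above $G$ contribute. Order them by $\sigma\sqsubseteq\tau$ if $\tau^+\le\sigma^+$, and apply the same two lemmas with $v=G$ and $A(\sigma)=\sigma^+_!Y$.
\end{proof}

\step{Framed Betti diagrams}\label{D:framed}
The \df{framed Betti diagrams} of a module $M$ on a finite grid are
\[
\fb^pM(Y,G):=\beta^p_\cF(\cR M)(\fr YG).
\]
The same definition works on any grid with a least element. Indeed, choose a finite subgrid containing this element and the breaks of $M$. Then $\cR M$ is the pullback of a diagram over the subgrid, along the map that rounds frames down. This pullback preserves the diagrams $\fr YG$, $\cF$-exactness, and minimality. So the framed diagrams can be computed on the subgrid.

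\begin{thm}[Main result, upper bound]\label{T:upper}
Every module $M$, on any grid, has a minimal $\cP$-resolution of length at most $|k|+g$. If the grid is finite and $F\to\cR M$ is the minimal $\cF$-resolution, then $\cL F\to M$ is a $\cP$-resolution, with terms
\[
\cL F_p=\bigoplus_{Y,G}(G_!Y)^{\fb^pM(Y,G)}.
\]
\end{thm}
\begin{proof}
Suppose first that the grid is finite. The terms $\cL F_p$ are as stated by Lemma \ref{L:free}(2), and they lie in $\add\cP$ by Lemma \ref{L:admissible}(1). Let $X=H_!Y$ be in $\cP$. Consider the bounded double complex $\Hom(X,\cC_qF_p)$.

For fixed $p$, its homology is $\Hom(X,\cL F_p)$, concentrated in degree $q=0$, by Lemma \ref{L:free}(2).

For each cell $\sigma$, the complex $F(\sigma^-)\to(\sigma^-)^*M\to0$ is $\cY$-exact. By Lemma \ref{L:admissible}(2), its image under $\sigma^+_!$ is $\cP$-exact. So for fixed $q$ the homology is $\Hom(X,\cC_q\cR M)$, concentrated in degree $p=0$. By Theorem \ref{T:split}, the complex $\Hom(X,\cC\cR M)=\Hom(Y,H^*\cC\cR M)$ resolves $\Hom(X,M)$.

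Comparing the two computations shows that $\Hom(X,\cL F)$ resolves $\Hom(X,M)$. Thus $\cL F$ is a $\cP$-resolution of length at most $|k|+g$, and it has a minimal summand.

On an arbitrary grid, write $M=\iota_!M'$ for a finite subgrid. The functor $\iota_!$ preserves $\cP$, preserves $\cP$-exactness by Lemma \ref{L:admissible}(2), and is fully faithful. So it takes the minimal resolution of $M'$ to one of $M$.
\end{proof}

Next we compute the framed diagrams locally. Suppose $\cY$ has finitely many indecomposables. They define a finite dimensional algebra, so the simple functor $S_Y$ on $\cY$ has a projective resolution
\[
\cdots\to\Hom(Y^1,-)\to\Hom(Y^0,-)\to S_Y\to0
\]
with $Y^0=Y$ and all $Y^q$ in $\cY$ (compare \cite{Asashiba}). The complex $Y^\bullet$ depends neither on $M$ nor on the grid.

\begin{prop}\label{P:koszul}
Let $M$ be a module on a finite grid, $G$ a frame, and $Y$ an indecomposable member of $\cY$.
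\begin{enumerate}
\item If $\cY$ consists of all modules on $\uk$, then $e_Y\,\fb^pM(Y,G)=\dim H_p\big(\cK_G(S_Y\cR M)\big)$.
\item If $\cY$ has finitely many indecomposables, then
\[
e_Y\,\fb^pM(Y,G)=\dim H_p\big(\Tot\cK_G\Hom(Y^\bullet,\cR M)\big).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Note that $S_{\fr YG}(\fr Z{G'})$ equals $S_Y(Z)$ if $G'=G$, and vanishes otherwise.

(1) In this case the complex of Lemma \ref{L:free}(1) is itself an $\cF$-resolution of $\cR M$. Applying $S_{\fr YG}$ to it gives $\cK_G(S_Y\cR M)$, and \eqref{E: mult} applies.

(2) Put $\cK(\Psi):=\Tot\cK_G\Hom(Y^\bullet,\Psi)$. This functor takes $\cF$-exact complexes to complexes that are exact in each degree. Let $Y'$ be in $\cY$. The functor $\Hom(Y^q,\fr{Y'}{G'})$ on $J$ is free with generators at $G'$. So its Koszul complex at $G$ is exact if $G'\ne G$, and is $\Hom(Y^q,Y')$ in degree $0$ if $G'=G$. Therefore, for $\Psi$ in $\add\cF$, the natural map $\cK(\Psi)\to S_{\fr YG}(\Psi)$ is a quasi-isomorphism. For the minimal resolution $F$ of $\cR M$, we conclude that both $\cK(\cR M)$ and $S_{\fr YG}F$ are quasi-isomorphic to $\Tot\cK(F)$.
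\end{proof}

A grid with $n$ values on each axis has at most $n^{|k|}$ frames. So for a fixed finite class $\cY$, formula (2) computes all framed diagrams with polynomially many field operations, without constructing any resolution of $M$.

In analogy with the degeneracy locus of \cite[Section~5]{CGRST}, one can ask where the framed and the minimal diagrams differ. This happens only at modules with fewer breaks than allowed.

\begin{prop}\label{P:degeneracy}
Let the grid be finite, and let $X=H_!Y$ in $\cP$ have exactly $k_i$ breaks in each direction $i$. Then $\beta^p_\cP M(X)=\fb^pM(Y,H)$ for all $M$ and $p$.
\end{prop}
\begin{proof}
The frame $H$ is injective, and it is the only frame whose image contains the breaks of $X$. So $S_X(G_!Y')=0$ for $G\ne H$. Since $H_!$ is fully faithful, $S_XH_!=S_Y$. Hence $S_X\cL F=S_{\fr YH}F$. Apply \eqref{E: mult} and Theorem \ref{T:upper}.
\end{proof}

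\step{Interleavings and signed matchings}
Let $I=[0,\infty)^d$. Adding a real number to a point or a frame means adding it to every coordinate. An \df{$\varepsilon$-interleaving} between $M$ and $N$ is a pair of natural maps $M(x)\to N(x+\varepsilon)$ and $N(x)\to M(x+\varepsilon)$ whose composites are transition maps.

Let $\fb^+M$ and $\fb^-M$ be the multisets of pairs $(Y,G)$ counted by $\fb^pM$, for $p$ even and odd respectively. Following \cite{OS}, a \df{signed matching of cost $\delta$} is a bijection
\[
\fb^+M\sqcup\fb^-N\ \longrightarrow\ \fb^-M\sqcup\fb^+N
\]
that takes each $(Y,G)$ to a pair $(Y,G')$ with the same $Y$ and $\|G-G'\|_\infty\le\delta$. The matched modules $G_!Y$ and $G'_!Y$ are then $\delta$-interleaved.

\begin{thm}\label{T:stability}
If two modules on $[0,\infty)^d$ are $\varepsilon$-interleaved, then their framed Betti diagrams have a signed matching of cost $16|k|\varepsilon$.
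\end{thm}
\begin{proof}
Let $M$ and $N$ be the modules, and put $D:=|k|$. Let $F\to\cR M$ and $F'\to\cR N$ be the minimal $\cF$-resolutions. The interleaving induces one between $\cR M$ and $\cR N$, and shifting frames preserves $\cF$-exactness. So it lifts to chain maps $F\to F'(-+\varepsilon)$ and $F'\to F(-+\varepsilon)$, whose composites are homotopic to transition maps.

Fix $Y$. Evaluate all of this at a sufficiently large frame and apply $S_Y$. We get complexes of vector spaces $V$ and $V'$, in which each summand $\fr YG$ contributes $e_Y$ basis vectors labelled by $G\in\mathbb R^D$. We also get chain maps $f\colon V\to V'$ and $f'\colon V'\to V$ with
\[
f'f-1=\partial h+h\partial,\qquad ff'-1=\partial'h'+h'\partial'.
\]
Say that a matrix has \df{reach $\delta$} if its entries from label $G$ to label $G'$ vanish unless $G'\le G+\delta$. Raise all labels of $V$ by $\varepsilon$. Then $\partial,\partial',f$ have reach $0$, and $f',h,h'$ have reach $2\varepsilon$.

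\smallskip\noindent\textbf{Step 1: an involution.}
On the mapping cone $U=V[1]\oplus V'$ put
\[
\partial_U(v,v'):=(-\partial v,\ fv+\partial'v'),\qquad \gamma(v,v'):=(hv+f'v',\ -h'v').
\]
Then $\partial_U\gamma+\gamma\partial_U=1+\nu$, where $\nu(v,v')=(0,(fh-h'f)v)$. The map $\nu$ has square zero and reach $2\varepsilon$, and it commutes with $\partial_U$. So $\gamma_1:=\gamma(1-\nu)$ is a contraction of $U$ of reach $4\varepsilon$. As in the theory of Whitehead torsion, $\gamma_2:=\gamma_1\partial_U\gamma_1$ is then a contraction with $\gamma_2^2=0$. Hence $\theta:=\partial_U+\gamma_2$ satisfies $\theta^2=1$. It exchanges the even and odd parts of $U$, and it has reach $\delta:=8\varepsilon$.

\smallskip\noindent\textbf{Step 2: Hall's condition.}
We argue as in \cite{Bjerkevik}. Identify basis vectors with their labels in the notation, and let $s(x)$ be the sum of the coordinates of $x$. Suppose that $\theta$ has nonzero entries from $x$ to $y$ and from $y$ to $z$, and that $s(z)\ge s(x)$. Then $y\le x+\delta$ and $s(y)\ge s(z)-D\delta\ge s(x)-D\delta$. It follows that $\|x-y\|_\infty\le(2D-1)\delta$.

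Let $A$ be a set of even basis vectors, and let $A'$ consist of the odd ones within distance $(2D-1)\delta$ of $A$. Consider the product of the submatrices of $\theta$ from $A$ to $A'$ and from $A'$ to $A$. By the preceding paragraph, its entry from $x$ to $z$ agrees with that of $\theta^2=1$ whenever $s(z)\ge s(x)$. So the product is unitriangular, and $|A'|\ge|A|$.

\smallskip
Dividing by $e_Y$ gives Hall's condition for the summands $\fr YG$. The even and odd parts of $U$ have the same dimension, so Hall's theorem provides a bijection. After undoing the shift of labels, its cost is at most $8(2D-1)\varepsilon+\varepsilon\le16D\varepsilon$. Take the union of these bijections over all $Y$.
\end{proof}

\section{Lower bounds}\label{S:lower}

In this section $\cS$ is an arbitrary set of shapes and $\cP$ is its collection. No admissibility is assumed. We show that a shape with $D$ breaks brings the standard homological algebra of a $D$-dimensional grid into the relative homological algebra of $\cP$.

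\step{Ghosts}\label{D:ghost}
Let $\cW$ be a class of objects in a triangulated category. Let $\thick_1\cW$ consist of the summands of finite sums of shifts of its members. Let $\thick_{s+1}\cW$ consist of the summands of extensions of an object of $\thick_s\cW$ by one of $\thick_1\cW$. A module with an exact resolution of length $\ell$ by sums of members of $\cW$ lies in $\thick_{\ell+1}\cW$ in the derived category.

A morphism $u$ is a \df{ghost} if $\Hom(W[j],u)=0$ for all $W$ in $\cW$ and all integers $j$. The ghost lemma \cite[Lemma~4.11]{Rouquier} says that a composite of $s$ ghosts starting at an object of $\thick_s\cW$ is zero.

\step{A box of stretchings}
Fix a shape $Y$ in $\cS$, defined on $\uk$, and put $D:=|k|$. Let $I:=\prod_i\{0<\dots<3k_i-1\}$ and $B:=\{0<1<2\}^D$. Index the coordinates of $B$ by the pairs $(i,j)$ with $1\le j\le k_i$. For $b$ in $B$, let $G_b$ be the injective frame whose $j$-th value in direction $i$ is $3(j-1)+b_{ij}$. Then $X_b:=(G_b)_!Y$ is in $\cP$. For a module $M$ on $I$, define $\cR_BM\colon B\to\vect$ by
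\[
\cR_BM(b):=\Hom(X_b,M)=\Hom(Y,G_b^*M).
\]
The functor $\cR_B$ is left exact, and it takes $\cP$-exact complexes to exact ones. We write $K(c,-)$ for the free functor on $B$ generated at $c$.

\begin{lemma}\label{L:universal}
The kernel of any morphism between finitely generated free functors on $B$ is a direct summand of $\cR_BM$ for some module $M$.
\end{lemma}
\begin{proof}
The assignment $K(c,-)\mapsto X_c$ extends to an additive functor $\cL_B$ on free functors. If $b\ge c$, then $G_b^*X_c=Y$. Otherwise, choose $i$ and the least $j$ with $b_{ij}<c_{ij}$. In direction $i$, the $j$-th layer of $G_b^*X_c$ is zero if $j=1$, and repeats the preceding layer if $j>1$. So $j$ is not a break of $G_b^*X_c$, and $Y$ is not a summand of this module. Therefore
\[
S_Y(G_b^*X_c)=S_Y(Y)\otimes K(c,b),
\]
naturally in $b$ and $c$. Choose a linear form on $S_Y(Y)$ that takes the class of $\mathrm{id}_Y$ to $1$. We obtain morphisms
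\[
K(c,-)\to\cR_BX_c\to S_Y(Y)\otimes K(c,-)\to K(c,-),
\]
the first given by $\mathrm{id}_Y$. They are natural in $c$ and compose to the identity. So the identity functor on free functors is a retract of $\cR_B\cL_B$. Consequently, for any morphism $\phi$ of free functors, $\ker\phi$ is a retract of $\ker(\cR_B\cL_B\phi)=\cR_B(\ker\cL_B\phi)$.
\end{proof}

Let $\cW$ consist of the free functors $K(c,-)$ and the functors $\cR_BX$, for $X$ in the collection $\cP$ on $I$.

\begin{cor}\label{C:level}
If every module on $I$ has a $\cP$-resolution of length at most $\ell$, then every functor $Z\colon B\to\vect$ lies in $\thick_{\ell+3}\cW$.
\end{cor}
\begin{proof}
Choose an exact sequence $0\to N\to F_1\to F_0\to Z\to0$ with $F_0$ and $F_1$ free. By Lemma \ref{L:universal}, $N$ is a summand of some $\cR_BM$. Applying $\cR_B$ to a resolution of $M$ shows that $N$ lies in $\thick_{\ell+1}\cW$.
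\end{proof}

It remains to find functors on $B$ that are hard to build from $\cW$. We do this in two ways.

\begin{lemma}\label{L:bounded}
If every shape in $\cS$ has at most $D$ breaks in total, then some functor on $B$ lies outside $\thick_D\cW$.
\end{lemma}
\begin{proof}
For $b$ in $\{1,2\}^D$, let $K_b$ be the simple functor at $b$. The dimension of $\Ext^p(W,K_b)$ is the Betti number $\beta^pW(b)$, which is computed by the Koszul complex of $W$ at $b$. If $3(j-1)+b_{ij}$ is not a break of $X$ in direction $i$, then the Koszul complex of $\cR_BX$ at $b$ is the cone of an isomorphism. So $\Ext^*(\cR_BX,K_b)\ne0$ forces $X$ to have $D$ breaks determined by $b$. Two different elements $b$ would force more than $D$ breaks.

Thus, for each $W$ in $\cW$, we have $\Ext^*(W,K_b)\ne0$ for at most one $b$ in $\{1,2\}^D$. (For free $W$ this is clear.) It follows that every morphism $K_b[p]\to K_{b'}[p+1]$ with $b\ne b'$ in $\{1,2\}^D$ is a ghost.

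On the chain $\{0<1<2\}$ there is a nonzero class in $\Ext^1(K_1,K_2)$. By the K\"unneth formula, its $D$-fold external power is a nonzero morphism $K_{(1,\dots,1)}\to K_{(2,\dots,2)}[D]$. Changing one coordinate at a time expresses this morphism as a composite of $D$ ghosts. Apply the ghost lemma.
\end{proof}

\begin{lemma}\label{L:generic}
If $\cW$ is finite and $4s\le D$, with $s\geq 1$, then some functor on $B$ lies outside $\thick_s\cW$.
\end{lemma}
\begin{proof}
Let $C$ be the poset formed by the sets $\{1\}$, $\{2\}$, $\{1,2,3\}$, $\{1,2,4\}$ under inclusion. Its order complex is a circle, and $C^s$ is a full subposet of $B$. Restriction to $C^s$ is exact, and every functor on $C^s$ is the restriction of its left Kan extension. So we may replace $B$ by $C^s$, and $\cW$ by the finite set of restrictions.

Let $\pi\colon\widetilde C^s\to C^s$ be the universal covering, where $\widetilde C$ is an infinite zigzag. The group ring of the deck group is $\Lambda=K[t_1^{\pm1},\dots,t_s^{\pm1}]$. For a functor $W$ on $C^s$, let $W^\flat$ be the chain complex of $\widetilde C^s$ with coefficients in $W\pi$:
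\[
W^\flat_p:=\bigoplus_{x_0<\dots<x_p}W(\pi x_0).
\]
This is a bounded complex of finitely generated $\Lambda$-modules, and it is exact in $W$. So $W\mapsto W^\flat$ induces a triangulated functor between the derived categories.

A finite dimensional $\Lambda$-module $V$ makes the constant functor $V$ on $\widetilde C^s$ equivariant. It therefore descends to a functor $Z_V$ on $C^s$. Since $\widetilde C^s$ is contractible, $Z_V^\flat$ is quasi-isomorphic to $V$.

The finitely many modules $H_p(W^\flat)$, for $W$ in $\cW$, become free after inverting one nonzero element of $\Lambda$. By the Nullstellensatz there is a maximal ideal $\mathfrak m$ not containing this element, and $V:=\Lambda/\mathfrak m$ is finite dimensional. After localization at $\mathfrak m$, every $W^\flat$ is quasi-isomorphic to a sum of shifted free modules.

If $Z_V$ were in $\thick_s\cW$, then $V$ would be in $\thick_s\{\Lambda_{\mathfrak m}\}$. But $\Lambda_{\mathfrak m}$ is a regular local ring of dimension $s$, so its residue field $V$ has projective dimension $s$. The first $s$ connecting morphisms of a free resolution of $V$ are then ghosts with nonzero composite. This contradicts the ghost lemma.
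\end{proof}

\begin{thm}[Main result, lower bound]\label{T:lower}
Let $\cS$ be a nonempty set of shapes, and let $D$ be the supremum of their total numbers of breaks.
\begin{enumerate}
\item If $D$ is finite, then the global dimension of $\cS$ is at least $D-2$.
\item If $D$ is infinite and $\cS$ is locally finite, then the global dimension of $\cS$ is infinite.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that the global dimension is $\ell<\infty$. In case (1), take for $Y$ a shape with $D$ breaks. Corollary \ref{C:level} and Lemma \ref{L:bounded} give $\ell+3>D$. In case (2), take a shape with at least $4(\ell+3)$ breaks. The set $\cW$ is finite because $\cS$ is locally finite. So Lemma \ref{L:generic} with $s=\ell+3$ contradicts Corollary \ref{C:level}.
\end{proof}

\section{Examples}\label{S:examples}

For the first three examples we describe a class, check that it is admissible, and draw the consequences. In two of them, condition (A3) comes from the following theorem of Iyama and Ringel \cite{Iyama}, \cite[Section~5]{Ringel}, used for spreads in \cite{AENY}. For every module $X$ over a finite dimensional algebra there is a module $X'$, each indecomposable summand of which is a submodule of an indecomposable summand of $X$, such that $\End(X\oplus X')$ has finite global dimension. Taking for $X$ the sum of the indecomposables of $\cY$ gives:
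\begin{enumerate}[label=$(*)$]
\item If $\cY$ has finitely many indecomposables and contains all their submodules, then (A3) holds for some $g$.
\end{enumerate}

\section*{Example A. All modules with few breaks}

\subsection*{Collection}
Let $k=(m,\dots,m)$ and let $\cY$ consist of all modules on $\uk$. This class is admissible with bound $0$, and its associated collection is $\cP_m$. For $m=1$ the framed Betti diagrams are the standard ones, and Theorem \ref{T:stability} is the stability theorem of \cite{OS} with a different constant.

\subsection*{Global dimension}
Theorem \ref{T:upper} gives the bound $md$. The next statement completes the proof of Theorem A.

\begin{prop}\label{P:sharp}
Let $d\ge2$, and let $M$ be the indicator module of $\{x\mid\sum_ix_i<m\}$ on $\{0<\dots<m\}^d$. Its minimal $\cP_m$-resolution has length $md$.
\end{prop}
\begin{proof}
Let $G_0$ and $H$ be the frames with values $(0,\dots,m-1)$ and $(1,\dots,m)$ in every direction. Put $Y:=G_0^*M$. This module has one generator, so it is indecomposable. Its first and last layers in every direction are nonzero. For $1\le t\le m-1$, the point $x$ with $x_i=t$, one other coordinate $m-t$, and all remaining coordinates zero has $M(x)=0$ and $M(x-\mathbf e_i)=K$. So $Y$ is a shape on $\uk$.

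The Koszul complex at $H$ involves the frames $G$ with $G_0\le G\le H$. If $G\ne G_0$, then in some direction $G$ either repeats a value or ends with $m$. In the first case $G^*M$ has fewer than $m$ breaks in that direction, and in the second its last layer is zero. In both cases $S_Y(G^*M)=0$. Hence $\cK_H(S_Y\cR M)$ is $S_Y(Y)$, concentrated in degree $md$. Propositions \ref{P:koszul} and \ref{P:degeneracy} give $\beta^{md}_{\cP_m}M(H_!Y)=1$.
\end{proof}

\subsection*{Completeness}
The minimal $\cF$-resolution of $\cR M$ splits at every frame $G$. So the multiplicity of an indecomposable $Y$ in $G^*M$ is
\begin{equation}\label{E:euler}
\sum_{p\ge0}\ \sum_{G'\le G}(-1)^p\,\fb^pM(Y,G').
\end{equation}
Thus the framed diagrams determine all restrictions of $M$ to frames. For $m=2$ this already includes the rank invariant. We can now finish the proof of Theorem C.

\begin{prop}\label{P:converse}
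Let $M$ and $N$ be modules on $[0,\infty)^d$ with at most $m$ breaks in each direction. If their framed diagrams for $\cP_{2m+1}$ have a signed matching of cost $\delta$, then $M$ and $N$ are $2m\delta$-interleaved. If these diagrams are equal, then $M\cong N$.
\end{prop}
\begin{proof}
Let $\Sigma_i$ consist of $0$ and the breaks of $M$ and $N$ in direction $i$, and put $\Sigma:=\prod_i\Sigma_i$. By \ref{D:framed}, every frame occurring in the two diagrams takes values in $\Sigma$. Divide $\Sigma_i$ into clusters by cutting at all gaps larger than $\delta$. There are at most $2m+1$ clusters, each of diameter at most $\eta:=2m\delta$. Let $G$ be a frame whose values are the greatest elements of the clusters.

Corresponding coordinates of two matched frames lie in the same cluster. So one of the two frames is below $G$ if, and only if, the other is. By \eqref{E:euler}, we get $G^*M\cong G^*N$.

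Write $\lfloor-\rfloor_\Sigma$ and $\lfloor-\rfloor_G$ for rounding down to $\Sigma$ and to the image of $G$. Then $\lfloor x\rfloor_\Sigma\le\lfloor x+\eta\rfloor_G$. The maps
\[
M(x)\cong M(\lfloor x\rfloor_\Sigma)\to M(\lfloor x+\eta\rfloor_G)\cong N(\lfloor x+\eta\rfloor_G)\to N(x+\eta),
\]
together with their counterparts defined by the inverse isomorphism, form an $\eta$-interleaving. The last statement is the case $\delta=0$.
\end{proof}

\section*{Example B. Bounded pointwise dimension}

\subsection*{Collection}
Let $K$ be finite, and fix $k$ and $r$. Let $\cY$ consist of the direct sums of modules on $\uk$ whose values have dimension at most $r$.

\subsection*{Admissibility}
This class has finitely many indecomposables. The bound on dimensions passes to submodules, to quotients, and to the modules $E_!Y$. So (A1) and (A2) hold, and (A3) follows from $(*)$. All results of Section \ref{S:construct} apply. In particular, the framed diagrams are discrete, stable, and computable in polynomial time for fixed $k$ and $r$.

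\begin{cor}\label{C:classification}
Let $K$ be finite. A set of shapes is contained in a locally finite set of finite global dimension if, and only if, it is finite.
\end{cor}
\begin{proof}
A finite set of shapes is contained in the set of shapes of the class above, for large $k$ and $r$. The latter set is finite, and its global dimension is finite by Theorem \ref{T:upper}. Conversely, by Theorem \ref{T:lower}(2), a locally finite set of finite global dimension has boundedly many breaks. It is therefore finite.
\end{proof}

Together with Theorem \ref{T:lower}, this proves Theorem B.

\section*{Example C. Spread modules}

\subsection*{Collection}
Let $K$ and $Q$ be arbitrary. A module on $I$ is a functor on $I\times Q$. Let $\cY$ consist of the direct sums of spread modules of $\uk\times Q$. Its associated collection consists of the finitely presented spread modules with at most $k_i$ breaks in direction $i$.

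\subsection*{Admissibility}
The indicator module of a convex subset is the sum of the spread modules of its components. Submodules and quotients of such a module are again indicator modules of convex subsets, and so are its images under the functors $E_!$. This gives (A1) and (A2), and (A3) follows from $(*)$. Hence spreads with boundedly many breaks have finite global dimension and stable framed diagrams.

\begin{cor}\label{C:BDHS}
For every finite poset $Q$ there is a number $\ell$ with the following property. For every totally ordered set $T$, every finitely presented representation of $T\times Q$ has a resolution of length at most $\ell$ relative to the finitely presented spread modules.
\end{cor}
\begin{proof}
A spread meets each chain $T\times\{q\}$ in a convex set, which contributes at most two breaks. So for $d=1$ and $k=2|Q|$, the associated collection contains all finitely presented spread modules. Apply Theorem \ref{T:upper}.
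\end{proof}

For finite $T$ this is \cite[Theorem~B]{BDHS}. The case of infinite $T$ is Question 1 of that article.

\section*{Example D. Lower hooks and their enlargements}

\subsection*{Collection}
A lower hook is the cokernel of an inclusion $K(w,-)\to K(v,-)$. If $v_i<w_i$ for all $i$, then it has $2d$ breaks. Lower hooks and free modules together have global dimension $2d-2$ \cite{BOOS}.

\subsection*{Lower bounds}
By Theorem \ref{T:lower}, every locally finite set of shapes containing those of the lower hooks has global dimension at least $2d-2$. So the bound in that theorem is sharp, and adding shapes cannot shorten resolutions in the worst case.

For $d\ge2$, staircases show that upsets, single-source spreads, and all spreads each have unboundedly many breaks. Their global dimensions are therefore infinite, which was known for upsets and for all spreads \cite{BOOS,BBH2}. Theorem \ref{T:lower} shows that this remains true for every locally finite set of shapes containing one of these three families.

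\begin{thebibliography}{99}
\bibitem{ABH} C. Amiot, T. Br\"ustle, E. J. Hanson, \textit{Invariants of persistence modules defined by order-embeddings}, arXiv:2402.09190.
\bibitem{Aoki} T. Aoki, \textit{Interval endomorphism algebras of posets: Reedy structure, combinatorics, and homological theory}, arXiv:2609.15927.
\bibitem{Asashiba} H. Asashiba, \textit{Relative Koszul coresolutions and relative Betti numbers}, J. Pure Appl. Algebra 229 (2025), 107905.
\bibitem{AENY} H. Asashiba, E. G. Escolar, K. Nakashima, M. Yoshiwaki, \textit{Approximation by interval-decomposables and interval resolutions of persistence modules}, J. Pure Appl. Algebra 227 (2023), 107397.
\bibitem{Bjerkevik} H. B. Bjerkevik, \textit{On the stability of interval decomposable persistence modules}, Discrete Comput. Geom. 66 (2021), 92--121.
\bibitem{BBH1} B. Blanchette, T. Br\"ustle, E. J. Hanson, \textit{Homological approximations in persistence theory}, Canad. J. Math. 76 (2024), 66--103.
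\bibitem{BBH2} B. Blanchette, T. Br\"ustle, E. J. Hanson, \textit{Exact structures for persistence modules}, arXiv:2308.01790.
\bibitem{BDHS} B. Blanchette, J. Desrochers, E. J. Hanson, L. Scoccola, \textit{Stabilization of the spread-global dimension}, arXiv:2506.01828.
\bibitem{BOO} M. B. Botnan, S. Oppermann, S. Oudot, \textit{Signed barcodes for multi-parameter persistence via rank decompositions and rank-exact resolutions}, Found. Comput. Math. 25 (2025), 1815--1874.
\bibitem{BOOS} M. B. Botnan, S. Oppermann, S. Oudot, L. Scoccola, \textit{On the bottleneck stability of rank decompositions of multi-parameter persistence modules}, Adv. Math. 451 (2024), 109780.
\bibitem{CZ} G. Carlsson, A. Zomorodian, \textit{The theory of multidimensional persistence}, Discrete Comput. Geom. 42 (2009), 71--93.
\bibitem{CGRST} W. Chach\'olski, A. Guidolin, I. Ren, M. Scolamiero, F. Tombari, \textit{Koszul complexes and relative homological algebra of functors over posets}, Found. Comput. Math. 25 (2025); arXiv:2209.05923.
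\bibitem{Iyama} O. Iyama, \textit{Finiteness of representation dimension}, Proc. Amer. Math. Soc. 131 (2003), 1011--1014.
\bibitem{Oppermann} S. Oppermann, \textit{Lower bounds for Auslander's representation dimension}, Duke Math. J. 148 (2009), 211--249.
\bibitem{OS} S. Oudot, L. Scoccola, \textit{On the stability of multigraded Betti numbers and Hilbert functions}, SIAM J. Appl. Algebra Geom. 8 (2024), 54--88.
\bibitem{Ringel} C. M. Ringel, \textit{Iyama's finiteness theorem via strongly quasi-hereditary algebras}, J. Pure Appl. Algebra 214 (2010), 1687--1692.
\bibitem{Rouquier} R. Rouquier, \textit{Dimensions of triangulated categories}, J. K-Theory 1 (2008), 193--256.
\end{thebibliography}

\end{document}
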